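\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
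\DeclareMathOperator{\supp}{supp}

\title{Approximating hyperbolic lattices by counting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brody and Reyes, conjectured by Futer and Wise, that a closed hyperbolic manifold is approximable by cubulations if it has dimension at most three or is arithmetic of simplest type. The proof also covers surfaces of variable negative curvature.

The main step is a counting argument: for uniformly quasiconvex walls of bounded density, it is enough to approximate the distance between each fixed pair of points. This replaces co-geodesic currents and their intersection number. In the arithmetic case, a maximum principle replaces the theorems of Ratner and Mozes--Shah.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group $\G$ of a closed negatively curved manifold $M$ acts geometrically on the universal cover $\tM$. When $M$ contains enough immersed hypersurfaces, Sageev's construction \cite{Sag95,Sag97} provides a second geometric action of $\G$, on a $\CAT(0)$ cube complex $\tX$. This happens for surfaces, for arithmetic hyperbolic manifolds of simplest type \cite{BHW}, and for hyperbolic 3-manifolds \cite{KM,BW}. The two actions are quasi-isometric, and it is natural to ask how close to homothetic they can be made.

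To quantify this, give $\tX$ its combinatorial ($\ell^1$) metric $d_{\tX}$ and let $d$ be the distance on $\tM$. A map $f\colon\tX\to\tM$ is a \emph{$\lambda$-quasi-isometry} if there are $\lambda_1,\lambda_2,B>0$ with $\lambda_1\lambda_2=\lambda$ and
\begin{equation}\label{eq.qi}
\lambda_1^{-1}d_{\tX}(z,z')-B\le d(f(z),f(z'))\le\lambda_2\,d_{\tX}(z,z')+B
\qquad(z,z'\in\tX).
\end{equation}
We call $M$ \emph{approximable by cubulations} if for each $\lambda>1$ there are a compact non-positively curved cube complex $\cX$ and a homotopy equivalence $\cX\to M$ that lifts to a $\G$-equivariant $\lambda$-quasi-isometry. In their work on random quotients, Futer and Wise \cite[\S7]{FW} conjectured this property for closed hyperbolic manifolds that have dimension at most three or are arithmetic of simplest type. Brody and Reyes proved the conjecture in the following form \cite[Thms.~1.2--1.4]{BR}.

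\begin{theorem}[Brody--Reyes]\label{thm.main}
A closed Riemannian manifold is approximable by cubulations if it is
\begin{enumerate}
\item a negatively curved surface; or
\item an arithmetic hyperbolic manifold of simplest type; or
\item a hyperbolic $3$-manifold.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof.

\subsection{From fixed pairs of points to all scales}
Distance in a cube complex counts separating walls. By Crofton's formula, distance in $\Hy^n$ is the measure of the set of separating totally geodesic hypersurfaces. Like Brody and Reyes, we therefore use walls that equidistribute. The difficulty is that equidistribution controls one compact set at a time, whereas \eqref{eq.qi} concerns all scales at once.

In \cite{BR} this is overcome at infinity. There one builds a space of currents on quasiconformal spheres, pairs it with the space of geodesic currents, identifies the pairing with cubical translation length, proves that it is continuous at the Haar current, and appeals to compactness of the space of projective geodesic currents.

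We count walls inside $\tM$ instead. Cut a long geodesic into pieces of length about $L$, and add up the numbers of walls separating the ends of each piece. A wall is overcounted only if it meets two pieces, and then quasiconvexity forces it to pass near every cut point between them. After normalization the error is bounded per cut point, so the relative error is $O(1/L)$. This is Proposition~\ref{prop.criterion}, which takes the place of \cite[\S\S3 and 5]{BR}. The closest precedent we know is a lemma of Oreg\'on-Reyes \cite[Lem.~7.1]{OR}, which upgrades pointwise convergence of uniformly hyperbolic, uniformly roughly geodesic pseudo metrics on a group. Our argument does not use that lemma.

\subsection{Finding the walls}
For surfaces we use the classical density of closed geodesics among invariant measures, as does \cite{BR}.

In the arithmetic case, \cite{BR} relies on the rigidity theorems of Ratner, Shah and Mozes--Shah. We need only one closed totally geodesic hypersurface and the density of the commensurator. We average the hypersurface by Hecke operators and apply the usual maximum principle for harmonic functions of a random walk. Moving hypersurfaces by the commensurator is an idea already present in \cite{BHW,BW,BR}, and much finer equidistribution theorems for Hecke operators are known, see \cite{EO}.

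In dimension three we start from the same external results as \cite{BR}: the existence of equidistributed Kahn--Markovi\'c surfaces \cite{Lab,LN,AlA} and Seppi's curvature bound \cite{Sep}. We also borrow from \cite[\S7]{BR} the device of integrating a test function over each lift of a surface. In place of the analysis of minimal disks and their normal projections carried out there, we use continuous dependence for a linear ODE. This step works in every dimension and does not use minimality.

\begin{remark}\label{rmk.single}
Brody and Reyes observe that their cube complexes $\tX$ can be taken to have one $\G$-orbit of hyperplanes \cite[Rmk.~1.5]{BR}. Our proof gives this directly in cases (1) and (3), and Remark~\ref{rmk.milman} recovers it in case (2). Their further results, on representations and on the space of metric structures, are not revisited here.
\end{remark}

\subsection*{Organization}
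Section~\ref{sec.prelim} recalls Sageev's construction and Crofton's formula. Section~\ref{sec.criterion} contains the counting argument. The three cases of Theorem~\ref{thm.main} are proved in Sections~\ref{sec.2}, \ref{sec.arith} and~\ref{sec.3}, and Section~\ref{sec.question} records a question.

\section{Preliminaries}\label{sec.prelim}

Throughout, $M=\G\backslash\tM$ is a closed connected negatively curved manifold of dimension $n\ge2$, not necessarily orientable. We write $[x,y]$ for the geodesic segment between $x,y\in\tM$. By convexity of the metric \cite[Prop.~II.2.2]{BH}, two segments whose corresponding endpoints are within $D$ of each other are at Hausdorff distance at most $D$. Balls and neighborhoods are closed. Radon measures carry the weak-$*$ topology defined by compactly supported continuous functions.

\subsection{Walls and cube complexes}
A \emph{wall} is a connected, properly embedded smooth hypersurface $W\subset\tM$. Its complement has two components, and $W$ \emph{separates} two points if they lie in different ones. It is \emph{$R$-quasiconvex} if every segment with endpoints on $W$ stays within $R$ of $W$.

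A \emph{wall system} $\cW$ is a $\G$-invariant family of walls, with repetitions allowed, such that each compact set meets finitely many members. Counting with multiplicity, we put
\[
\#(x,y)=|\{W\in\cW: W\text{ separates }x,y\}|,\qquad
N(Z)=|\{W\in\cW: W\cap Z\neq\emptyset\}|.
\]
For a sequence of systems $\cW_m$ we write $\#_m$ and $N_m$. Since $M$ is compact, a wall system has finitely many orbits and each wall has cocompact stabilizer. So the following standard result applies \cite{Sag95}, \cite[Thm.~3.1]{Sag97}; see also \cite{HW}.

\begin{theorem}[Sageev]\label{thm.sageev}
Let $\cW$ be a system of quasiconvex walls and let $o\in\tM$ lie on no wall. Then $\G$ acts cocompactly on a $\CAT(0)$ cube complex $\tX$, whose hyperplanes correspond to the members of $\cW$, and which has a vertex $v$ with
\[
d_{\tX}(gv,hv)=\#(go,ho)\qquad(g,h\in\G).
\]
\end{theorem}

Repetitions cause no difficulty: one may first discard them, and then cut each edge dual to a wall of multiplicity $k$ into $k$ unit edges.

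\subsection{Crofton's formula}
Suppose that $\tM=\Hy^n$ or that $n=2$. A \emph{plane} is a totally geodesic wall, and $\cP$ is the space of planes. For compact $Z\subset\tM$, the set $\cP(Z)$ of planes meeting $Z$ is compact, and each compact subset of $\cP$ lies in such a set. The set $\cP(x,y)$ of planes separating $x$ and $y$ is open. There is an isometry-invariant Radon measure $\mu$ on $\cP$ with
\begin{equation}\label{eq.crofton}
\mu(\cP(x,y))=\mu(\cP([x,y]))=d(x,y)\qquad(x,y\in\tM).
\end{equation}
For $\Hy^n$ it is the invariant measure on the homogeneous space $\cP$, which is unique up to scale \cite[Prop.~2.1]{Rob}. For $n=2$ it is the Liouville measure, which equals $\frac12\sin\theta\,d\theta\,ds$ on the geodesics crossing a given segment at position $s$ and angle $\theta\in(0,\pi)$, see \cite{Otal}.

\section{A local-to-global principle}\label{sec.criterion}

In this section we prove the criterion from which all three cases will follow.

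\begin{proposition}\label{prop.criterion}
Suppose that there are wall systems $\cW_m$ and numbers $t_m>0$ such that
\begin{enumerate}
\item[(a)] for some $R$, all walls of all the $\cW_m$ are $R$-quasiconvex;
\item[(b)] $\sup_m t_mN_m(Z)<\infty$ for every compact $Z\subset\tM$; and
\item[(c)] $t_m\#_m(x,y)\to d(x,y)$ for all $x,y\in\tM$.
\end{enumerate}
Then $M$ is approximable by cubulations, namely by those dual to the $\cW_m$.
\end{proposition}

\begin{proof}
Only countably many walls are involved, so we can choose $o\in\tM$ on none of them. Set
\[
D=\diam M,\qquad C=\sup_m t_mN_m(B(o,R+2D)),\qquad A=2C+2D+1.
\]
Given $\lambda>1$, define $\ep\in(0,1)$ by $(1+\ep)/(1-\ep)=\lambda$ and put $L=A/\ep$. Up to the action of $\G$, only finitely many pairs in $\G o$ are at distance at most $L+2D$. So by (c), for all large $m$,
\begin{equation}\label{eq.local}
|t_m\#_m(x,y)-d(x,y)|\le1\qquad\text{for }x,y\in\G o\text{ with }d(x,y)\le L+2D.
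\end{equation}
Fix such an $m$. We claim that
\begin{equation}\label{eq.global}
|t_m\#_m(x,y)-d(x,y)|\le\ep\,d(x,y)+A\qquad\text{for all }x,y\in\G o.
\end{equation}

Assume $x\ne y$, and cut $[x,y]$ into $k=\lceil d(x,y)/L\rceil$ equal pieces at points $x=p_0,\dots,p_k=y$. Choose $x_i\in\G o$ within $D$ of $p_i$, with $x_0=x$ and $x_k=y$. We estimate the overcount
\[
E=\sum_{i=1}^k\#_m(x_{i-1},x_i)-\#_m(x,y).
\]
Suppose that $W\in\cW_m$ separates $x_{i-1}$ from $x_i$ for exactly $j$ indices $i$. It separates $x$ from $y$ precisely when $j$ is odd, so it contributes $2\lfloor j/2\rfloor$ to $E$. If $j\ge2$, let $a<b$ be the first and last of these indices, and choose points
\[
w\in W\cap[x_{a-1},x_a],\qquad w'\in W\cap[x_{b-1},x_b].
\]
They are within $D$ of points $q\in[p_{a-1},p_a]$ and $q'\in[p_{b-1},p_b]$. The segment $[q,q']$ contains $p_a,\dots,p_{b-1}$ and stays within $D$ of $[w,w']$, which in turn stays within $R$ of $W$. Hence $W$ meets $B(x_i,R+2D)$ for $a\le i<b$, and the number of these indices is $b-a\ge j-1\ge\lfloor j/2\rfloor$. Summing over $W$ gives
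\[
0\le t_mE\le2t_m\sum_{i=1}^{k-1}N_m(B(x_i,R+2D))\le2kC.
\]
By \eqref{eq.local}, each $t_m\#_m(x_{i-1},x_i)$ is within $2D+1$ of $d(p_{i-1},p_i)$. So the left side of \eqref{eq.global} is at most $kA\le(d(x,y)/L+1)A$, which proves the claim.

Let $\tX$ and $v$ be given by Theorem~\ref{thm.sageev} for $\cW_m$. Then \eqref{eq.global} reads
\[
(1-\ep)\,d(go,ho)-A\le t_m\,d_{\tX}(gv,hv)\le(1+\ep)\,d(go,ho)+A\qquad(g,h\in\G).
\]
The first inequality shows that the action on $\tX$ is proper, and hence free because $\G$ is torsion-free. Thus $\cX=\G\backslash\tX$ is a compact non-positively curved cube complex. Both $\cX$ and $M$ are classifying spaces for $\G$, so there is a homotopy equivalence with an equivariant lift $f\colon\tX\to\tM$. By cocompactness, for each $z\in\tX$ there is $g\in\G$ with $d_{\tX}(z,gv)$ and $d(f(z),go)$ bounded independently of $z$. Therefore $f$ satisfies \eqref{eq.qi} with $\lambda_1=(1+\ep)/t_m$ and $\lambda_2=t_m/(1-\ep)$.
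\end{proof}

A wall system $\cW$ made of planes has a \emph{counting measure} $\sum_{P\in\cW}\delta_P$ on $\cP$. For such systems the criterion is especially easy to check.

\begin{corollary}\label{cor.planes}
Let $\tM=\Hy^n$ or $n=2$. If there are systems of planes with counting measures $\alpha_m$, and numbers $t_m>0$, such that $t_m\alpha_m\to\mu$, then $M$ is approximable by cubulations.
\end{corollary}

\begin{proof}
Planes are convex, so (a) holds. Since $\cP(Z)$ is compact and $\cP(x,y)$ is open,
\begin{equation}\label{eq.bounds}
\limsup_m t_mN_m(Z)\le\mu(\cP(Z)),\qquad
\liminf_m t_m\#_m(x,y)\ge\mu(\cP(x,y))
\end{equation}
for all compact $Z$ and all $x,y$. The first bound gives (b). As $\#_m(x,y)\le N_m([x,y])$, the two bounds and \eqref{eq.crofton} give (c).
\end{proof}

\section{The 2-dimensional case}\label{sec.2}

Here the walls are lifts of closed geodesics. We use Sigmund's theorem \cite{Sig}: for the geodesic flow of a closed negatively curved manifold, every invariant probability measure is a limit of invariant probability measures carried by single periodic orbits. The version for currents on surfaces is \cite[Prop.~2]{Bon}.

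\begin{proof}[Proof of Theorem~\ref{thm.main}\,(1)]
Choose closed geodesics $\gamma_m$ whose orbit measures converge to the Liouville probability measure on $T^1M$. The lifts of $\gamma_m$ form a wall system with one orbit; let $\alpha_m$ be its counting measure. Now $T^1\tM$ is the product of the space of oriented geodesics with $\R$, and each flow-invariant Radon measure is the product of a measure on the first factor with Lebesgue measure. Lifting the convergence to $T^1\tM$, testing it on product functions and forgetting orientations, we get $t_m\alpha_m\to\mu$ for suitable $t_m>0$. Corollary~\ref{cor.planes} applies.
\end{proof}

\section{The arithmetic case}\label{sec.arith}

In this section $M=\G\backslash\Hy^n$ is arithmetic of simplest type and $G=\Isom(\Hy^n)$. We use two standard facts: some plane $P_0$ has a locally finite $\G$-orbit, and the commensurator $\Comm(\G)$ is dense in $G$. Indeed, $\G$ is commensurable with the integral isometries of a quadratic form over a number field $k\subset\R$. The planes orthogonal to $k$-rational vectors project to closed immersed hypersurfaces, see \cite[\S2]{BHW}. These planes are dense in $\cP$, so the reflections in them generate a dense subgroup of $G$. Being $k$-rational, these reflections commensurate $\G$.

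\begin{proof}[Proof of Theorem~\ref{thm.main}\,(2)]
Let $\alpha$ be the counting measure of $\G P_0$. Let $Q$ be the set of those rational convex combinations of the measures $c\alpha$, with $c\in\Comm(\G)$, that are $\G$-invariant. It contains $\alpha$, and clearing denominators turns each of its members into the counting measure of a wall system. By Corollary~\ref{cor.planes}, it suffices to find a positive multiple of $\mu$ in the closure $\overline Q$.

Let $Z$ be a ball of radius at least $\diam M$. The number $g\alpha(\cP(Z))$ counts the planes of $\G P_0$ meeting $g^{-1}Z$. Since $M$ is compact, it is at least $1$ and is bounded independently of $g\in G$. Hence the convex set $\overline Q$ is compact and metrizable, and does not contain $0$.

For $c\in\Comm(\G)$, write $\G c\G$ as a finite disjoint union $h_1\G\sqcup\dots\sqcup h_r\G$ with $h_1=c$. The Hecke operator
\[
T_c\beta=\frac1r\sum_{j=1}^r h_j\beta
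\]
takes $\G$-invariant measures to $\G$-invariant measures, because $\G$ permutes the cosets $h_j\G$. So it preserves $Q$, and by continuity $\overline Q$. Choose a sequence $c_1,c_2,\dots$ in $\Comm(\G)$ that is dense in $G$, and set
\[
T=\sum_{i\ge1}2^{-i}\,T_{c_i}.
\]
Against each test function the series converges uniformly on $\overline Q$, so $T$ is a continuous affine self-map of $\overline Q$. It therefore has a fixed point $\beta$: take any limit point of the averages $\frac1l\sum_{s=1}^{l}T^s\alpha$.

Given $f\in C_c(\cP)$, the function $\Phi(g)=\int f\,d(g\beta)$ is continuous and descends to the compact space $G/\G$, so it attains a maximum at some $g_0$. The identity $g_0\beta=g_0T\beta$ expresses $\Phi(g_0)$ as an average of values of $\Phi$ in which each $\Phi(g_0c_i)$ has positive weight. Hence $\Phi(g_0c_i)=\Phi(g_0)$ for all $i$, and by density $\Phi$ is constant. Thus the non-zero measure $\beta\in\overline Q$ is $G$-invariant, and so it is a positive multiple of $\mu$.
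\end{proof}

\begin{remark}\label{rmk.milman}
One orbit of walls is enough. Fix a non-negative $f_0\in C_c(\cP)$ that is positive on the planes meeting some ball of radius $\diam M$. The $\G$-invariant Radon measures on $\cP$ that give $f_0$ integral $1$ form a compact, convex, metrizable set. Let $S$ be its subset of normalized counting measures of single locally finite orbits. By the proof above, the normalization of $\mu$ lies in the closed convex hull of $S$. It is an extreme point, since $\G$ acts ergodically on $(\cP,\mu)$ by Moore's theorem \cite[Thm.~2.2.6]{Zim}. By Milman's converse to the Krein--Milman theorem \cite[Thm.~3.25]{Rud}, it lies in $\overline S$.
\end{remark}

\section{The 3-dimensional case}\label{sec.3}

In this section $M=\G\backslash\Hy^n$ is hyperbolic, and $\Gr(M)$ is the bundle of unoriented tangent $(n-1)$-planes. A closed immersed hypersurface $\Sigma\looparrowright M$ defines a probability measure $\nu_\Sigma$ on $\Gr(M)$, the image of normalized area under $p\mapsto T_p\Sigma$. A sequence $\Sigma_m$ \emph{equidistributes} if $\nu_{\Sigma_m}$ converges to the Haar probability measure. We prove the following in every dimension.

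\begin{theorem}\label{thm.flat}
If $M$ contains an equidistributing sequence of closed immersed hypersurfaces $\Sigma_m$ whose principal curvatures tend uniformly to $0$, then $M$ is approximable by cubulations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(3) assuming Theorem~\ref{thm.flat}]
A closed orientable hyperbolic 3-manifold contains an equidistributing sequence of closed connected immersed minimal surfaces $\Sigma_m$ that are $K_m$-quasiFuchsian with $K_m\to1$. This is \cite[Prop.~6.1]{LN} and a case of \cite[Thm.~1.1]{AlA}; without connectedness it is due to Labourie \cite[Thm.~5.7]{Lab}. By \cite[Thm.~A]{Sep}, for large $m$ the principal curvatures of $\Sigma_m$ are bounded by a universal multiple of $\log K_m$. So Theorem~\ref{thm.flat} applies. If $M$ is not orientable, take the surfaces in its orientation cover and project them to $M$.
\end{proof}

\subsection{Hypersurfaces of small curvature}
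We need two lemmas. The first is a well-known observation going back to Thurston, see \cite[\S5]{Lei}.

\begin{lemma}\label{lem.wall}
Let $W$ be a complete connected immersed hypersurface in $\Hy^n$ with principal curvatures in $[-\frac12,\frac12]$. Then $W$ is an $R$-quasiconvex wall for a universal $R$. For each $p\in W$, the intrinsic exponential map $e\colon T_pW\to W$ is a diffeomorphism and $d(p,e(u))\ge|u|/2$.
\end{lemma}

\begin{proof}
A unit speed geodesic $c$ of $W$ has acceleration at most $\frac12$ in $\Hy^n$. So, as long as it is positive, $r(s)=d(c(0),c(s))$ satisfies
\[
r''\ge(1-(r')^2)\coth r-\tfrac12 .
\]
The right side is positive when $r'=\frac12$. Since $r'(0^+)=1$, the derivative $r'$ never comes down to $\frac12$, and $r(s)\ge s/2$ for all $s\ge0$. This is the stated inequality. It shows that $W$ is properly embedded and that its geodesics are uniform quasigeodesics of $\Hy^n$, so the Morse lemma \cite[Thm.~III.H.1.7]{BH} provides $R$. By the Gauss equation $W$ is non-positively curved, so $e$ is a covering map. It has one sheet because $e^{-1}(p)=\{0\}$.
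\end{proof}

For $F\in C_c(\Gr(\Hy^n))$ and a wall $W$, put $\widehat F(W)=\int_WF(T_pW)\,d\!\Area(p)$.

\begin{lemma}\label{lem.limit}
Let $W_m$ be walls meeting a compact set $Z$, with principal curvatures at most $\kappa_m$ in absolute value, where $\kappa_m\to0$. After passing to a subsequence, there is a plane $P$ meeting $Z$ such that
\begin{enumerate}
\item $\widehat F(W_m)\to\widehat F(P)$ for every $F\in C_c(\Gr(\Hy^n))$; and
\item if $P$ separates $x$ and $y$, then so does $W_m$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_m\in W_m\cap Z$ and an orthonormal frame at $p_m$ whose first $n-1$ vectors are tangent to $W_m$. Along a subsequence $\kappa_m\le\frac12$ and the frames converge. Let $P$ be the plane tangent to the first $n-1$ limit vectors. The frames identify the intrinsic exponential maps with diffeomorphisms $e_m\colon\R^{n-1}\to W_m$ and $e\colon\R^{n-1}\to P$. We claim that $e_m\to e$ in $C^1$ on compact sets.

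Work in the hyperboloid model. Along $c(s)=e_m(su)$, $0\le s\le1$, extend the chosen frame to tangent fields $E_1,\dots,E_{n-1}$ that are parallel in $W_m$, and a unit normal $\xi$. Then
\[
c'=\sum_iu_iE_i,\qquad E_i'=u_ic+b_i\xi,\qquad \xi'=-\sum_ib_iE_i,
\]
where the $b_i(s)$ are values of the second fundamental form, so $|b_i|\le\kappa_m|u|$. Moreover $(de_m)_u(w)=\sum_iJ_i(1)E_i(1)$, where $J\colon[0,1]\to\R^{n-1}$ solves the Jacobi equation of $W_m$ with $J(0)=0$ and $J'(0)=w$. By the Gauss equation, it has the form
\[
J''=|u|^2J-\langle J,u\rangle u+O(\kappa_m^2|u|^2)\,J .
\]
The maps $e$ and $de$ are described by the same linear equations with the terms in $b_i$ and $\kappa_m$ deleted. The initial data converge, and the coefficients converge uniformly for bounded $u$, so the claim follows from Gr\"onwall's inequality.

By Lemma~\ref{lem.wall}, the preimages of a given compact set under all the $e_m$ lie in a single ball of $\R^{n-1}$. Now (1) follows by changing variables. In (2), the segment $[x,y]$ meets $P$ once, transversally and at an interior point. By $C^1$ convergence the same is true of $W_m$ for large $m$, so $W_m$ separates $x$ and $y$.
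\end{proof}

\subsection{From area to wall counts}

\begin{proof}[Proof of Theorem~\ref{thm.flat}]
Let $\cW_m$ be the family of lifts of $\Sigma_m$, that is, of components of its pullback to $\Hy^n$. After discarding finitely many $m$, Lemma~\ref{lem.wall} shows that these are wall systems satisfying (a) of Proposition~\ref{prop.criterion}. As in Corollary~\ref{cor.planes}, it remains to prove the two bounds \eqref{eq.bounds}.

The measure $F\mapsto\sum_{W\in\cW_m}\widehat F(W)$ on $\Gr(\Hy^n)$ is the lift of $\Area(\Sigma_m)\,\nu_{\Sigma_m}$. The measure $F\mapsto\int_{\cP}\widehat F\,d\mu$ is isometry-invariant, so it is a positive multiple of the lift of the Haar measure. Taking $t_m$ to be a suitable constant divided by $\Area(\Sigma_m)$, equidistribution therefore gives
\begin{equation}\label{eq.equi}
t_m\sum_{W\in\cW_m}\widehat F(W)\longrightarrow\int_{\cP}\widehat F\,d\mu
\qquad\text{for all }F\in C_c(\Gr(\Hy^n)).
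\end{equation}
Every non-negative $f\in C_c(\cP)$ equals $\widehat F|_{\cP}$ for some $F\ge0$. Indeed, choose a non-negative $\chi\in C_c(\Hy^n)$ that is positive on a ball meeting all planes in $\supp f$, and put $F(T_pP)=f(P)\chi(p)/\int_P\chi$, with value $0$ when $f(P)=0$. Below, $F$ and $\chi$ are obtained from $f$ in this way.

\emph{The upper bound.} Let $Z$ be compact, and take $f\ge0$ with $f>1$ on $\cP(Z)$. For large $m$, every $W\in\cW_m$ meeting $Z$ has $\widehat F(W)\ge1$, since otherwise Lemma~\ref{lem.limit} would give $P\in\cP(Z)$ with $f(P)\le1$. So \eqref{eq.equi} yields $\limsup_mt_mN_m(Z)\le\int f\,d\mu$. The infimum over $f$ is $\mu(\cP(Z))$.

\emph{The lower bound.} Take $0\le f\le1$ with compact support in the open set $\cP(x,y)$. Let $Z=\supp\chi$ and $\delta>0$. For large $m$, every $W\in\cW_m$ meeting $Z$ satisfies
\[
\widehat F(W)\le
\begin{cases}
1+\delta&\text{if $W$ separates $x$ and $y$},\\
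\delta&\text{otherwise}.
\end{cases}
\]
Indeed, by Lemma~\ref{lem.limit} a sequence of exceptions would give either a plane $P$ with $f(P)>1$, or a plane $P\notin\cP(x,y)$ with $f(P)>0$. Walls missing $Z$ have $\widehat F(W)=0$, so
\[
\sum_{W\in\cW_m}\widehat F(W)\le\#_m(x,y)+\delta N_m(Z).
\]
By \eqref{eq.equi} and the upper bound, $\int f\,d\mu\le\liminf_mt_m\#_m(x,y)+\delta\mu(\cP(Z))$. Letting $\delta\to0$ and taking the supremum over $f$ completes the proof of \eqref{eq.bounds}.
\end{proof}

When $\Sigma_m$ is connected, its lifts form one $\G$-orbit of walls, and their common multiplicity can be absorbed into $t_m$. This completes the justification of Remark~\ref{rmk.single}.

\section{A further question}\label{sec.question}

Han and Jiang \cite{HJ} have recently cubulated closed hyperbolic manifolds that contain a sequence of asymptotically geodesic hypersurfaces, without assuming equidistribution. Together with Theorem~\ref{thm.flat}, this suggests the following variant of a question in \cite[\S10]{BR}.

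\begin{question}
Suppose that a closed hyperbolic manifold of dimension at least four contains a sequence of pairwise incommensurable closed connected hypersurfaces whose principal curvatures tend uniformly to $0$. Must it be approximable by cubulations?
\end{question}

\begin{thebibliography}{99}

\bibitem{AlA} F.~Al Assal, \emph{Limits of asymptotically Fuchsian surfaces in a closed hyperbolic 3-manifold}, Geom. Topol. \textbf{30} (2026), 23--70.

\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. \textbf{83} (2011), 431--448.

\bibitem{BW} N.~Bergeron and D.~T.~Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.

\bibitem{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

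\bibitem{BR} N.~Brody and E.~Reyes, \emph{Approximating hyperbolic lattices by cubulations}, arXiv:2404.01511.

\bibitem{EO} A.~Eskin and H.~Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 163--167.

\bibitem{FW} D.~Futer and D.~T.~Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, arXiv:2106.04497.

\bibitem{HJ} X.~H.~Han and R.~Jiang, \emph{Asymptotically geodesic hypersurfaces and the fundamental groups of hyperbolic manifolds}, arXiv:2603.24869.

\bibitem{HW} G.~C.~Hruska and D.~T.~Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. \textbf{150} (2014), 453--506.

\bibitem{KM} J.~Kahn and V.~Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012), 1127--1190.

\bibitem{Lab} F.~Labourie, \emph{Asymptotic counting of minimal surfaces in hyperbolic 3-manifolds (according to Calegari, Marques and Neves)}, S\'eminaire Bourbaki, Exp.~1179 (2021), arXiv:2203.09366.

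\bibitem{Lei} C.~J.~Leininger, \emph{Small curvature surfaces in hyperbolic 3-manifolds}, J. Knot Theory Ramifications \textbf{15} (2006), 379--411.

\bibitem{LN} B.~Lowe and A.~Neves, \emph{Minimal surface entropy and average area ratio}, arXiv:2110.09451.

\bibitem{OR} E.~Oreg\'on-Reyes, \emph{The space of metric structures on hyperbolic groups}, J. Lond. Math. Soc. \textbf{107} (2023), 914--942; arXiv:2204.12545.

\bibitem{Otal} J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. \textbf{131} (1990), 151--162.

\bibitem{Rob} G.~Robertson, \emph{Crofton formulae and geodesic distance in hyperbolic spaces}, J. Lie Theory \textbf{8} (1998), 163--172.

\bibitem{Rud} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sag95} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

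\bibitem{Sag97} M.~Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra \textbf{189} (1997), 377--389.

\bibitem{Sep} A.~Seppi, \emph{Minimal discs in hyperbolic space bounded by a quasicircle at infinity}, Comment. Math. Helv. \textbf{91} (2016), 807--839.

\bibitem{Sig} K.~Sigmund, \emph{On the space of invariant measures for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 31--37.

\bibitem{Zim} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
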